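\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{adefn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{oprob}[thm]{Open Problem}

\newcommand{\CalL}{\mathcal{L}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\lft}{\mathsf{left}}
\newcommand{\rgt}{\mathsf{right}}
\newcommand{\bth}{\mathsf{both}}

\title{Automatic Families, Update Time and\\ Learning with One Work Tape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Case, Jain, Seah and Stephan showed that every learnable automatic family can be learnt in the limit with two additional work tapes and an update time linear in $n$, the length of the longest datum seen so far. They asked whether one work tape suffices. The present work answers this question negatively and determines, up to a constant factor, the update time which one work tape requires. Over an alphabet with $q\geq 2$ letters this time is $\Theta(q^n/n)$. More generally, if the languages to be learnt are subsets of a regular set with $\gamma(n)$ words of length at most $n$, then update time $O(n+\gamma(n)/n)$ always suffices, and some learnable automatic family requires $\Omega(\gamma(n)/n)$. Hence one work tape gives full learning power in linear time exactly over the regular sets of at most quadratic growth.
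\end{abstract}

\section{Introduction}

In Gold's model of learning in the limit \cite{Go67}, a learner reads the words of an unknown language one at a time and has to converge to a correct hypothesis. Computations can be postponed in this model, so time bounds alone are often harmless \cite{Pi89}. The storing of the current datum cannot be postponed, since the datum might never be shown again. Jain, Luo and Stephan \cite{JLS12} proved that learners with an automatic update function miss some learnable automatic families for this reason. They also proved that the obstacle disappears when every datum is repeated infinitely often.

Case, Jain, Seah and Stephan \cite{CJSS13} investigated which storage devices remove the obstacle. Their learners have a base tape whose length is about $n$, the length of the longest datum seen so far, and they spend $O(n)$ steps on each datum. With two further work tapes, two stacks or one queue, such learners learn every learnable automatic family; with one stack they do not. The case of one work tape is their Open Problem~3.5. They obtained positive results for it under relaxed conditions: either all languages are infinite and the time is slightly superlinear, or the time and the base tape may grow with the number of data. No later progress on this problem seems to have been published.

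The present work shows that one work tape is not enough, and that replacing two work tapes by one raises the update time from $O(n)$ to $\Theta(q^n/n)$ over a $q$-letter alphabet. Section~\ref{se:model} gives the model and states the result in its general form, where the optimal time is determined for every regular domain of words.

Section~\ref{se:lower} contains the lower bound. Separations of one tape from two tapes or from a queue are classical for on-line computation \cite{Ra63,LV88}. They do not apply directly, because a learner never has to answer by a deadline and may discard whatever it knows to be a repetition. The proof given here lets the next datum depend on the position of the head. It then combines Hennie's crossing sequences \cite{He65} with a lemma of Kaibel and Weltge \cite{KW15} on unique disjointness.

Section~\ref{se:upper} contains the matching learner. As in \cite{CJSS13}, it replays its data to a learner which relies on repetitions. The new part is an archive which accepts a datum wherever the head happens to be and carries the data, in increasingly compressed batches, to a place where duplicates are removed. The batching resembles Arge's buffer trees \cite{Ar03}, and the schedule is of the kind used in oblivious Turing machine simulations \cite{PF79}.

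The other open problem of \cite{CJSS13} concerns alternating one-tape machines and is not treated here. For that topic, see the recent result of Colcombet, Lhote and Ohlmann \cite[Lemma~8.2]{CLO26} that alternating Hennie automata accept only regular languages.

\section{Learners with One Work Tape}\label{se:model}

The convolution $\conv(x,y)$ is obtained by writing $x$ and $y$ on two tracks and padding the shorter word. A function is \emph{automatic} if the convolutions of its arguments with its values form a regular set. A family $\{L_e:e\in I\}$ of non-empty languages is \emph{automatic} if $I$ and $\{\conv(e,x):e\in I,\ x\in L_e\}$ are regular.

A \emph{text} for $L$ is an infinite sequence of words whose set of members is $L$. It is \emph{fat} if each member occurs infinitely often. A learner outputs one index after each datum. It \emph{learns} $L$ if on every text for $L$ these indices converge to an index of $L$. A family is \emph{learnable} if some recursive learner learns all its languages. The following is the model of \cite[Definition~3.1]{CJSS13} with a general time bound. Time bounds are assumed to be non-decreasing and at least $n$.

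\begin{adefn}
A \emph{learner with one work tape} is a deterministic Turing machine which works in cycles and receives one datum per cycle. Let $n$ be the length of the longest datum so far, including the current one. The machine has two tapes over arbitrary finite alphabets, with one head on each.
\begin{itemize}
\item The \emph{base tape} has $n+O(1)$ cells. When a cycle starts, it holds the convolution of the datum and the memory, and its head is at the left end. When the cycle ends, it holds the convolution of the new memory and the hypothesis.
\item The \emph{work tape} is infinite to the right and initially blank, apart from an end marker in cell $0$, where its head starts. Its content and its head position are kept from one cycle to the next.
\end{itemize}
The learner has \emph{update time} $T$ if, on texts for the languages to be learnt, each cycle takes at most $T(n)$ steps.
\end{adefn}

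\noindent
The upper bound uses the following known result, in the form in which it is used for \cite[Theorem~3.4]{CJSS13}. Its last sentence follows from \cite[Theorem~2.4]{CJSS13}.

\begin{fact}[Jain, Luo and Stephan \cite{JLS12}]\label{fa:fat}
For every learnable automatic family there is a learner $M$, with an automatic update function, which converges to a correct index on every fat text for a language of the family. Its memory and its hypotheses are at most a constant longer than the longest word given to it. One update of $M$ can be carried out in linear time on a single tape.
\end{fact}

\noindent
For a regular set $V$, let $\gamma_V(n)$ be the number of words in $V$ of length at most $n$. A family is \emph{over $V$} if all its languages are subsets of $V$. The main result is the following.

\begin{thm}\label{th:main}
Let $V$ be an infinite regular set.
\begin{enumerate}
\item[(a)] There is a learnable automatic family over $V$ such that every learner with one work tape for it has update time $T(n)\geq c\,\gamma_V(n)/n$ for all large $n$, where $c>0$ depends on the learner.
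\item[(b)] Every learnable automatic family over $V$ has a learner with one work tape and update time $O(n+\gamma_V(n)/n)$.
\end{enumerate}
\end{thm}

\noindent
The set $\Sigma^*$ has growth $\Theta(|\Sigma|^n)$ when $|\Sigma|\geq2$, and $a_1^*a_2^*\cdots a_{k+1}^*$ has growth $\Theta(n^{k+1})$ when the letters are distinct. This gives the next corollary.

\begin{cor}
For learning all learnable automatic families over an infinite regular set $V$ with one work tape, the following statements hold.
\begin{enumerate}
\item[(a)] If $V=\Sigma^*$ and $|\Sigma|=q\geq2$, then the optimal update time is $\Theta(q^n/n)$.
\item[(b)] If $V=a_1^*a_2^*\cdots a_{k+1}^*$ and $k\geq1$, then the optimal update time is $\Theta(n^k)$.
\item[(c)] Linear update time suffices iff $\gamma_V(n)=O(n^2)$.
\end{enumerate}
\end{cor}

\section{A Lower Bound on the Update Time}\label{se:lower}

In this section, ``head'' means the head of the work tape. The \emph{control} of a learner consists of its state, the content of the base tape and the position of the head on the base tape. A \emph{run} is the computation on a finite or infinite sequence of data; a finite run stops at the end of a cycle. A run has two kinds of moves. Receiving a datum changes only the control, and the datum is said to be \emph{read at} the cell under the head. Every other move is determined by the control and the symbol under the head.

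The \emph{crossing sequence} of a run at a boundary between two cells is the list of the controls immediately after the moves which cross that boundary. The first lemma is Hennie's cut-and-paste argument \cite{He65}, with the data counted as part of the moves.

\begin{lem}\label{le:glue}
Let $\rho_0,\ldots,\rho_r$ be runs. In each of them choose $r$ boundaries, which divide its work tape into segments $0,\ldots,r$. Suppose that, for each $i$, the crossing sequence at the $i$-th boundary is finite and is the same in all these runs. Then there is a run whose work tape is the concatenation of segment $0$ of $\rho_0$, segment $1$ of $\rho_1$ and so on, and whose moves in segment $i$, including the reading of data, are exactly those of $\rho_i$ in segment $i$.
\end{lem}

\begin{proof}
For $r=1$, follow $\rho_0$ while the head is left of the boundary and $\rho_1$ while it is right of it. The controls agree at every crossing, so this is a run. After the last crossing it finishes like the run whose side it is on, and all moves on the other side have been made. The general case follows by gluing at one boundary after the other. Corresponding segments may have different lengths, since moves do not depend on cell numbers.
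\end{proof}

\noindent
A \emph{labelling} of a finite set $U$ is a map $\lambda:U\to\{\lft,\rgt,\bth\}$. A \emph{clash} of a pair $(\lambda,\lambda')$ is an $x\in U$ with $\lambda(x)=\rgt$ and $\lambda'(x)=\lft$. Part (b) of the next lemma is due to Kaibel and Weltge \cite{KW15}; their short argument is included.

\begin{lem}\label{le:labels}
Let $|U|=N$ and let $\Lambda$ be a set of more than $2^N$ labellings of $U$.
\begin{enumerate}
\item[(a)] Some $x\in U$ receives all three labels from members of $\Lambda$.
\item[(b)] Some pair of members of $\Lambda$ has exactly one clash.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is immediate. For (b), one shows by induction on $N$ that a set $\Lambda$ without such a pair has at most $2^N$ members. The case $N=0$ is trivial. Fix $u\in U$. Let $\Lambda_1$ consist of the restrictions to $U-\{u\}$ of the members with $\lambda(u)\neq\lft$, and define $\Lambda_2$ likewise from the members with $\lambda(u)\neq\rgt$. Two members of the same kind do not clash at $u$, so the induction hypothesis applies to $\Lambda_1$ and $\Lambda_2$.

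No restriction is extended in $\Lambda$ both by $\lft$ and by $\rgt$, as these two extensions would have exactly one clash. So a restriction has at most two extensions in $\Lambda$. If it has two, then one of them labels $u$ with $\bth$, and the restriction lies in $\Lambda_1\cap\Lambda_2$. Thus $|\Lambda|\leq|\Lambda_1|+|\Lambda_2|\leq2^N$.
\end{proof}

\begin{thm}\label{th:tradeoff}
For every work tape alphabet $\Gamma$ there are constants $\delta>0$ and $N_0$ with the following property. Let $U$ be a set of $N\geq N_0$ words. Suppose that a learner with one work tape over $\Gamma$ learns $U$ and all sets $U-\{x\}$ with $x\in U$. Suppose also that, on data from $U$, it uses fewer than $2^s$ controls and at most $T\geq 1$ steps per cycle. Then $sT>\delta N$.
\end{thm}

\begin{proof}
The idea is to divide the work tape into blocks and to give each block its own list of data. If some list is used up, then the learner has received more information near that block than it could keep there or carry away. If no list is used up, then the head drifts off to the right, and too little information passes between the two ends of the tape to tell whether a word is missing.

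Let $g=\log_2|\Gamma|\geq1$, $\delta=1/(4000g)$ and $W=\lceil N/(20g)\rceil$. Assume that $sT\leq\delta N$; in particular $T\leq W$. \emph{Block} $j$ consists of the cells $jW,\ldots,(j+1)W-1$. Let $U=\{u_1,\ldots,u_N\}$. A labelling $\lambda$ of $U$ assigns a list to each block as follows.
\begin{itemize}
\item For $1\leq j\leq N$, the list of block $j$ starts with $u_j$, unless $\lambda(u_j)=\rgt$.
\item For $1\leq j\leq N$, the list of block $N+2+j$ starts with $u_j$, unless $\lambda(u_j)=\lft$.
\item The rest of the list of every block consists of all words labelled $\bth$, in a fixed order.
\end{itemize}
Each list has at most $N+1$ members. A word labelled $\lft$ occurs only in the list of a block below $N+1$, and a word labelled $\rgt$ only in the list of a block above $N+2$.

Define the run $\rho_\lambda$ as follows. Whenever a cycle is to start with the head in block $j$, the next unused member of the list of block $j$ is the datum. If there is none, then the run stops and is called \emph{stuck at} $j$.

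\begin{clm}\label{cl:cut}
For every $j$, some cell of block $j$ has a right boundary which $\rho_\lambda$ crosses at most $120gT$ times.
\end{clm}

\noindent
As $T\leq W$, a cycle crossing one of these $W$ boundaries starts in one of the blocks $j-1$, $j$, $j+1$. There are at most $3(N+1)\leq6N$ such cycles. Hence one of the boundaries is crossed at most $6NT/W\leq120gT$ times, which proves the claim.

Let $p_j$ be the first such boundary of block $j$; it depends on $\lambda$. There are at most $2^{120gTs}\leq2^{0.03N}$ possibilities for the crossing sequence at $p_j$.

Next, each labelling is given a \emph{signature}. If $\rho_\lambda$ is infinite, the signature records this fact and the crossing sequence at $p_{N+1}$. If $\rho_\lambda$ is stuck at $i$, let $a$ be the least member of $\{N+1,N+2\}-\{i\}$. Cut the tape at $p_a$, at $p_{i+1}$ and, if $i>0$, at $p_{i-1}$; two of these cuts may coincide. The segment containing block $i$ is called the \emph{window} and has at most $3W$ cells. In this case the signature records:
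\begin{itemize}
\item the crossing sequences at the cuts, from left to right;
\item which cut is $p_a$ and which segment is the window;
\item the final content of the window, the final head position within it and the final control.
\end{itemize}
The number $i$ is not recorded. The number of signatures is at most
\[
O(W)\cdot2^{0.09N}\cdot2^{3gW}\cdot2^s\;\leq\;O(N)\cdot2^{N/4},
\]
with constants depending only on $g$. This is less than $(3/2)^N$ when $N_0$ is large. So there is a set $\Lambda$ of more than $2^N$ labellings with the same signature. The next two claims together give a contradiction.

\begin{clm}
The runs of the labellings in $\Lambda$ are not stuck.
\end{clm}

\noindent
Suppose that they are. By Lemma~\ref{le:labels}(a), there are $x\in U$ and $\lambda_1,\lambda_2,\lambda_3\in\Lambda$ which label $x$ with $\rgt$, $\lft$ and $\bth$, respectively. Using Lemma~\ref{le:glue}, form a run $\sigma$ by taking the segments left of the cut $p_a$ from $\rho_{\lambda_1}$ and the other segments from $\rho_{\lambda_2}$. The word $x$ is not read in $\sigma$.

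Form $\sigma'$ in the same way, except that the window is taken from $\rho_{\lambda_3}$. That run has used up the list of a block in its window, so $x$ is read in $\sigma'$.

The runs $\sigma$ and $\sigma'$ end in the same configuration. Outside the window they use the same segments, and the signature fixes the window, the head and the control. Now continue both with one text for $U-\{x\}$. This gives a text for $U-\{x\}$ and a text for $U$ on which the hypotheses eventually coincide. So one of these sets is not learnt, which proves the claim.

\begin{clm}
The runs of the labellings in $\Lambda$ are not infinite.
\end{clm}

\noindent
Suppose that they are. In such a run only finitely many cycles start in each block, so the head tends to infinity. As $T\leq W$, at least one cycle starts in every block. Hence the words read left of $p_{N+1}$ are exactly those not labelled $\rgt$, and the words read right of it are exactly those not labelled $\lft$. In particular, the data of the run form a text for $U$.

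By Lemma~\ref{le:labels}(b), some $\lambda,\lambda'\in\Lambda$ have exactly one clash $x$. Glue the part of $\rho_\lambda$ left of its cut to the part of $\rho_{\lambda'}$ right of its cut. The data of the new run form a text for $U-\{x\}$. After the last crossing it makes the same moves as $\rho_{\lambda'}$, whose data form a text for $U$. Again one of these two sets is not learnt. This proves the claim and the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(a)]
Let $U_n$ be the set of words in $V$ of length at most $n$. Consider the family of all non-empty sets of the form $U_n$ or $U_n-\{x\}$ with $x\in U_n$. It is automatic, with $n$ written in unary on one track of the index and $x$, or a special symbol, on another. It is learnable, as all its languages are finite. On data from $U_n$, a learner with one work tape uses $2^{O(n)}$ controls and at most $T(n)$ steps per cycle. Theorem~\ref{th:tradeoff} gives $T(n)\geq c\,\gamma_V(n)/n$ for all large $n$.
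\end{proof}

\begin{rem}
Theorem~\ref{th:tradeoff} also applies to the family of all sets $\{0,1\}^n$ and $\{0,1\}^n-\{x\}$, which is shown in \cite[Theorem~3.8]{CJSS13} to defeat one stack in linear time. With one work tape it needs update time $\Omega(2^n/n)$. Furthermore, the proof works for any hypothesis space and any length of the base tape. Thus, for this family, a base tape with $S(n)\geq n$ cells still requires $S(n)\,T(n)=\Omega(2^n)$.
\end{rem}

\section{A Learner Meeting the Bound}\label{se:upper}

This section proves Theorem~\ref{th:main}(b). By using several tracks, a learner can keep $O(n)$ bits on the base tape. It can also use a track of the work tape as scratch space, erasing it afterwards and returning the head to where it was. The first step is to replace words by numbers and to fix the parameters.

\begin{lem}\label{le:code}
Let $V$ be an infinite regular set. There are an injective map $\code:V\to\mathbb{N}$, a non-decreasing unbounded function $m=m(n)$ and a function $H=H(m)$ such that
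\[
N=64^m,\qquad P=64^H,\qquad B=N/P
\]
satisfy the following conditions.
\begin{enumerate}
\item[(a)] If $x\in V$ and $|x|\leq n$, then $\code(x)<N$.
\item[(b)] $P=\Theta(n)$, $m=O(P)$ and $B=\Theta(n+\gamma_V(n)/n)$.
\item[(c)] For all large $m$, $1\leq H(m)\leq m/2$ and $H(m+1)-H(m)\in\{0,1\}$. The function $H$ is computable in time polynomial in $m$.
\item[(d)] A learner can compute $m(n)$, and convert between words of length at most $n$ and their codes, in time $O(B)$.
\end{enumerate}
Moreover, $m(n)$ can be required to be at least any given constant $m_0$, without changing $H$.
\end{lem}

\begin{proof}
Take a deterministic automaton for $V$ in which every state is reachable and leads to acceptance. The usual dichotomy for the growth of regular sets \cite{SYZS92} gives two cases.

If some state lies on two different simple cycles, then $\gamma_V(n)=2^{\Theta(n)}$. Let $\code(x)$ be the number of words of $V$ before $x$ in the length-lexicographic order. Let $m\geq m_0$ be least with $64^m\geq\gamma_V(n)$, and let $H=\lfloor\log_{64}m\rfloor$. Then $m$ and $P$ are $\Theta(n)$. The computations in (d) amount to counting paths in the automaton and take time polynomial in $n$, which is $O(B)$.

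Otherwise the cycles are disjoint, and $\gamma_V(n)=\Theta(n^{d_0})$, where $d_0$ is the largest number of cycles met by an accepting path. Let $d=\max\{d_0,2\}$. A word of $V$ is determined by the numbers of complete turns which its path makes in the cycles, together with the path left after removing these turns. There are finitely many of the latter paths. To form $\code(x)$, pad the list of turn counts with zeros to length $d$, interleave their binary digits, and append a fixed number of digits naming the remaining path. Then $\code(x)\leq C(|x|+1)^d$ for a constant $C$. Let $m\geq m_0$ be least with $64^m>C(n+1)^d$, and let $H=\lfloor m/d\rfloor$. Then $P=\Theta(n)$ and $B=\Theta(n^{d-1})$. The conversions take time $O(n)$, using binary counters on the scratch track, one after the other.
\end{proof}

\noindent
The constant $m_0$ will be taken large, and in particular so large that (c) holds for all arguments from $m_0/2$ on. Then $m-H(m)$ is non-decreasing for these arguments, and
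\begin{equation}\label{eq:B}
P\leq8^m\leq B.
\end{equation}
So any computation of length polynomial in $m$ fits into time $O(B)$.

\begin{proof}[Proof of Theorem~\ref{th:main}(b)]
Let $M$ be the learner of Fact~\ref{fa:fat}. The new learner stores all data on the work tape and feeds each of them to $M$ infinitely often.

The idea is to arrange $N$ cells of the tape as a tree with $P$ leaves. In one cycle the head can scan one leaf, and the current datum is stored in that leaf. From there it moves towards the root, where duplicates are dropped. One sweep over the tree brings in about $P$ new data, but can carry only $O(P)$ bits across the middle. So near the root each datum must travel in a constant number of bits. This is achieved by keeping data at a node until many of them are numerically close to each other.

There is one such tree, called \emph{archive} $m$, for each $m\geq m_0$. Only the archive of the current value $m(n)$ is written to. Earlier archives stay on the tape and are still read.

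\medskip\noindent\textbf{Nodes and records.}
Fix $m$. For $0\leq h\leq H$, a \emph{node of depth $h$} is an interval of cells $[i\cdot64^{m-h},(i+1)\cdot64^{m-h})$ with $0\leq i<64^h$. The nodes form a tree in which each inner node has $64$ children. Its $P$ leaves have length $B$. With an absolute integer constant $\kappa>1$ specified below, put
\[
b_h=\frac{\kappa P}{32^h},\qquad R_h=128^hP,\qquad \nu_h=\Big\lceil\frac{N}{R_h}\Big\rceil,\qquad \ell_h=m+\frac{P}{16^h}.
\]
A \emph{range of depth $h$} is an interval of numbers $[rR_h,(r+1)R_h)$ with $0\leq r<\nu_h$. It is divided into $P/32^h$ \emph{buckets} of $2^{12h}$ consecutive numbers each.

A \emph{record of depth $h$} is a non-empty multiset of at most $b_h$ codes, its \emph{entries}, which all lie in one range of depth $h$. It is \emph{full} if it has $b_h$ entries. At depth $0$ repeated entries are dropped, so records of depth $0$ are never full.

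A record is written as the number $r$, a flag telling whether it is full, and the contents of the buckets in order. Each entry is given by a marker and its $12h$-bit offset in its bucket, and each bucket ends with a separator. The total length is $O(m+(h+1)P/32^h)=O(\ell_h)$. Two operations are needed.
\begin{itemize}
\item \emph{Splitting} turns a record of depth $h+1$ into at most $128$ records of depth $h$, by distributing its entries over the ranges of depth $h$. These records are not full.
\item \emph{Merging} a record $X$ into a non-full record $Y$ of the same depth and range moves entries from $X$ to $Y$ until $X$ is empty or $Y$ is full.
\end{itemize}
Given the parameters, a multitape machine performs both operations bucket by bucket in time $O(\ell_h)$. For splitting, it divides each bucket according to the first $12$ bits of the offsets. Hence both operations can be performed on the base tape alone, in time $O(\ell_h^2)$ and with $O(\ell_h)=O(n)$ bits.

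\medskip\noindent\textbf{Room on the tape.}
All archives share the tape according to one fixed layout. For $k\geq m_0/2$, \emph{zone} $k$ is the interval $[64^{k-1},64^k)$. It is divided into \emph{pages} of $64^{k-H(k)}$ cells. If $k\leq m$, each of these pages lies within one leaf of archive $m$.

For all $j,h$ with $0\leq j\leq h$, every page contains a \emph{field} $(j,h)$ which takes the fraction $2^{-h-2}$ of the page, rounded down. The fields are placed in order of $h$ and then $j$. They fit because $\sum_{h\geq0}(h+1)2^{-h-2}=1$.

In zone $k$, the fields $(j,h)$ are reserved for depth $h$ of archive $m=k+j$, if that archive and depth exist. Such a field is divided into as many \emph{slots} of $\lceil\varepsilon\ell_h\rceil$ cells as possible, where $\varepsilon>0$ is a small constant. A node of depth $h$ \emph{owns} those slots reserved for its archive and depth which lie in it. The tape alphabet is chosen so large that a record fits into a slot. A blank slot is empty, so no initialisation is needed.

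\begin{clm}\label{cl:room}
If $\varepsilon$ is small enough and $m_0\geq1/\varepsilon$, then every node of depth $h$ owns at least $4\nu_h$ slots.
\end{clm}

\noindent
Depth $h$ of archive $m$ has fields in all zones $k$ with $m-h\leq k\leq m$. These zones cover at least half of every node of depth $h$. Their pages have at least $8^k\geq8^{m-h}$ cells, so each of the fields has at least $8^m/(4\cdot16^h)$ cells, and no rounding occurs. By $h\leq m/2$ and \eqref{eq:B},
\[
\ell_h\leq2\cdot8^m/16^h\leq2N/128^h .
\]
A slot has at most $2\varepsilon\ell_h$ cells. So for $\varepsilon\leq1/16$ each field contains a slot, and therefore at least half of it is covered by slots. The slots of a node thus cover at least $\frac14\cdot64^{m-h}\cdot2^{-h-2}=N/(16\cdot128^h)$ cells. On the other hand, $\ell_h=O(P)$ gives
\[
\nu_h\ell_h\leq\frac{N}{128^h}\cdot\frac{\ell_h}{P}+\ell_h=O\Big(\frac{N}{128^h}\Big),
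\]
with a constant independent of $\varepsilon$, $h$ and $m$. The claim follows.

\medskip\noindent\textbf{Moving the records.}
To \emph{insert} a non-full record $X$ into a node of the same depth, search the slots of the node for a non-full record $Y$ with the same range. If there is one, merge $X$ into $Y$ and write $Y$ back into its slot. Write whatever remains of $X$ into an empty slot. After every insertion, the node has at most one non-full record for each range.

To \emph{flush} a node $v$ with parent $u$, search for a full record of $v$. If there is one, copy it to the base tape, split it, and insert the parts into $u$. Only then erase the record from $v$.

Each cycle of the learner \emph{visits} one leaf and ends with the head on the first cell of that leaf. Consecutive visits in one archive go to equal or adjacent leaves. A \emph{tour} of a node is a sequence of visits going from its first leaf to its last leaf and back. During the flush of $v$, each search, each writing or erasing, and each splitting or merging is allotted one tour of $u$. So a flush takes a bounded number of tours of $u$.

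The order of the visits is given by a \emph{maintenance process}. When $m$ takes a new value, the process of the previous archive is abandoned. The new process visits the leaf containing the head and then walks left, one leaf per cycle, to the first leaf. After that it works in rounds $t=1,2,\ldots$, storing only $t$ modulo $2^H$. In round $t$, let $2^{h-1}$ be the largest power of $2$ dividing $t$. If $h>H$, the round is skipped. Otherwise the process goes through the nodes of depth $h-1$ from left to right, flushes the $64$ children of each in turn, and walks back to the first leaf.

The number of visits to one leaf in one round is bounded by a constant which depends only on the numbers $64$ and $128$. Let $\kappa$ be such a bound.

\medskip\noindent\textbf{One cycle.}
Besides the state of the maintenance process, the base tape holds the address of the head, the memory and latest hypothesis of $M$, a bound $y<N$ and a pointer $(z,i)$ with $0\leq z,i\leq y$. Initially $y=0$. In each cycle the learner updates $m$, moves to the leaf to be visited, and does the following.
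\begin{enumerate}
\item It inserts the record whose only entry is the code of the current datum into this leaf.
\item It does the work of the maintenance process for this visit.
\item If cell $z$ lies in this leaf, it checks whether $z$ is the first cell of a slot, of any archive, whose record has an $i$-th entry. If so, it feeds the word with this code to $M$. Whatever the outcome of the check, it advances the pointer to the next pair. After the last pair it replaces $y$ by $\min\{y+1,N-1\}$ and restarts the pointer.
\item It outputs the latest hypothesis of $M$, or a fixed index if there is none yet.
\end{enumerate}
All this information takes $O(n)$ bits. It remains to show that the slots never run out, that the time bound is met and that $M$ receives a fat text.

\begin{clm}\label{cl:load}
A node of depth $h$ never needs more than $4\nu_h$ slots.
\end{clm}

\noindent
The root has at most one record for each range. Now let $h\geq1$. The \emph{load} of a node is the total number of entries in its records. Put $\theta=\nu_hb_h$. If the load is at least $\theta$, then some record is full, and a flush removes $b_h$ entries. It will be shown that the load never exceeds $\theta+2b_h$.

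A leaf is flushed once every $2^H$ rounds. From the start of one such round to the start of the next, it receives at most $\kappa2^H=b_H$ entries. The same bound holds for the time before the first such round. If the load at the start of such a round is at least $\theta$, then it is no larger at the start of the next one. Otherwise it is then below $\theta+b_H$. So the load is at most $\theta+b_H$ at these moments, and at most $\theta+2b_H$ at all times.

A node of depth $h$ with $1\leq h<H$ receives entries only in the rounds $t\equiv2^h\pmod{2^{h+1}}$, and at most $64b_{h+1}=2b_h$ entries in each. It is flushed in the rounds $t\equiv2^{h-1}\pmod{2^h}$, hence twice between two consecutive rounds of the first kind. By induction, its load is at most $\theta$ before each round in which it receives entries. So it never exceeds $\theta+2b_h$.

In both cases there are at most $\nu_h+2$ full records and $\nu_h$ other records. This proves the claim. By Claim~\ref{cl:room}, every insertion can be completed.

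\begin{clm}
Each cycle can be carried out in $O(B)$ steps.
\end{clm}

\noindent
Moving the head by a prescribed distance $D$ takes $O(D+m)$ steps, using a binary counter on the base tape. The position of a field is computed in time polynomial in $m$. The pages used by archive $m$ have at least $8^{m/2}$ cells, so this cost is absorbed by the time for crossing the page. Testing the flag and the range of a record takes $O(m)$ steps, and a slot has at least $\varepsilon m$ cells. Hence searching the slots within a leaf takes $O(B)$ steps. Copying, writing or erasing a record takes $O(P)$ steps once its slot is reached.

A splitting or merging which produces records of depth $h$ takes $O(\ell_h^2)$ steps on the base tape. It is spread over a tour of a node of depth $h$, which has at least $P/64^h$ visits. By \eqref{eq:B},
\[
\ell_h^2\leq2m^2+2P^2/256^h=O(B\cdot P/64^h).
\]
So $O(B)$ steps per visit suffice, including the $O(n)$ steps for resuming the computation. For $h=H$, the same estimate shows that the insertion in step~1 fits into a single visit.

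In step~3, the slot of $z$ is identified in time polynomial in $m$. One scan with a counter finds the $i$-th entry, and a second scan finds the number of its bucket. Decoding takes $O(B)$ steps by Lemma~\ref{le:code}(d), and the update of $M$ takes $O(n)$ steps. This proves the claim.

\begin{clm}
Every datum is fed to $M$ infinitely often, and no other word is fed to $M$.
\end{clm}

\noindent
All entries are codes of data, which gives the second statement. Let $x$ be a datum, inserted into archive $m$. Among the records of this archive which ever contain $\code(x)$, take one of least depth. It is never erased, since a record is erased only after its entries have been inserted one level higher. It stays in its slot and changes only by gaining entries, which happens finitely often. So from some time on, $\code(x)$ is the $i$-th entry of the slot starting at cell $z$, for a fixed pair $(z,i)$.

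It therefore suffices to show that the pointer advances infinitely often, as it then returns to this pair infinitely often. If $m$ is eventually constant, this holds because every leaf is visited infinitely often.

Otherwise $B$ tends to infinity. Suppose that the pointer stays at some cell $z'$ forever. From some time on, $z'$ lies in the first leaf of the current archive, so the first leaf is not visited again. Every maintenance process started after that time is then abandoned during its initial walk to the left. Hence the position of the head at the end of a cycle eventually stops increasing. As $B$ tends to infinity, the head lies in the first leaf when some later process starts. That process visits the first leaf at once, a contradiction. This proves the claim.

Thus, on a text for a language of the family, $M$ receives a fat text for the same language and converges to a correct index. The new learner converges to the same index, and its update time is $O(B)=O(n+\gamma_V(n)/n)$.
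\end{proof}

\section{Conclusion}

One work tape does not give full learning power in linear time. Over an infinite regular domain of growth $\gamma(n)$, the update time needed to learn all learnable automatic families with one work tape is $\Theta(n+\gamma(n)/n)$, whereas two work tapes need only $O(n)$. One work tape therefore matches two over $0^*1^*$, falls behind over $0^*1^*2^*$, and is exponentially slower over $\{0,1\}^*$.

The bound describes the hardest family over each domain; individual families can be much easier. In particular, the families used for the lower bound consist of finite languages. For learnable automatic families of infinite languages, \cite[Theorem~4.1]{CJSS13} achieves update time $O(n\cdot f(n))$ with arbitrarily slowly growing, unbounded, non-decreasing recursive $f$. The present work does not decide whether this factor can be removed.

\begin{oprob}
Does every learnable automatic family of infinite languages have a learner with one work tape and linear update time?
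\end{oprob}

\end{document}
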